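\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ent}{\mathcal{S}}
\newcommand{\Exp}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Prob}[1]{\mathbb{P}\left(#1\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Maximum-Entropy Property\\
of Sparse Power-Law Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The hypersoft configuration model (HSCM) generates sparse random graphs with a
prescribed power-law degree distribution. Van der Hoorn, Lippner and Krioukov
proved that it is a maximum-entropy ensemble under this prescription. Their proof
uses approximations of the graphon, Poisson couplings, variational calculus, and
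a tuned partition of the latent space. Here we give a self-contained proof of
about one page that needs none of these tools and covers the full range of
parameters. Its main point is that the Gibbs entropy is trapped between the
graphon entropy and the sum of the entropies of the individual edges, and that
one pointwise inequality shows these two bounds to match. The proof also
sharpens the theorem: on $n$ nodes, the Gibbs entropy exceeds $\binom n2$ times
the graphon entropy by only $O(n)$.
\end{abstract}

\tableofcontents

\section{Introduction}

A null model of a network should reproduce a few chosen properties and be as
random as possible otherwise. If the chosen properties are the expected degrees
of all nodes, maximizing entropy leads to the soft configuration
model~\cite{park}. If only the degree distribution is prescribed, it is natural
to make the expected degrees themselves random, as in the hidden-variable models
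of~\cite{caldarelli,boguna}. Van der Hoorn, Lippner and Krioukov~\cite{hlk}
defined what entropy maximization means in this second setting, and proved that
the following model achieves it.

\subsection{Hypersoft configuration model (HSCM)}\label{sec:hscm}

Fix $\alpha>1$ and $\nu>0$, and put $\beta=1-1/\alpha$. For each $n$, let $\mu_n$
be the probability measure
\[
  d\mu_n(x)=\alpha\,e^{\alpha(x-R_n)}\,dx
  \quad\text{on }A_n=(-\infty,R_n],
  \qquad R_n=\frac12\log\frac{n}{\beta^2\nu}.
\]
In the random graph $G_n$ of $\mathrm{HSCM}(\alpha,\nu)$, the nodes $1,\dots,n$
receive independent coordinates $X_1,\dots,X_n$ with law $\mu_n$. Given the
coordinates, each pair $i<j$ is joined independently with probability
$W(X_i,X_j)$, where
\[
  W(x,y)=\frac{1}{e^{x+y}+1}
\]
is the Fermi-Dirac graphon. The parameter $\nu$ is the limiting average degree,
and $\alpha+1$ is the exponent of the limiting degree distribution.

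\subsection{Main results}

We reprove the main theorem of~\cite{hlk}, stated below as
Theorem~\ref{thm:main}. It makes three assertions: the degrees have the right
limits, $W$ maximizes the graphon entropy, and the rescaled Gibbs entropy
$\Ent^*[G_n]$ is asymptotic to the graphon entropy $\sigma[G_n]$.

The last assertion is the hardest one in~\cite{hlk}. There, $\sigma[G_n]$ is
computed by replacing $W$ with $\min\{e^{-x-y},1\}$ and estimating the error
region by region. Then $\Ent^*[G_n]$ is bounded from above by cutting $A_n$ into
about $(\log n)^2$ intervals, and balancing the entropy of the interval labels
against the error of averaging $W$ over boxes. We show that no partition is
needed. The entropy of a graph is at most the sum of the entropies of its edge
indicators, and in the HSCM this bound is already sharp to leading order. The
reason is that the edge probability equals $Z/(n+Z)$ for a random variable $Z$
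whose law does not depend on $n$. Each edge therefore costs $\log n$ nats, up to
a correction of bounded mean, whether or not the coordinates are known. In a few
lines this gives
\[
  \nu\log n-K\;\le\;n\,\sigma[G_n]\;\le\;n\,\Ent^*[G_n]\;\le\;\nu\log n+1
\]
for all $n\ge2$, with a constant $K$. Thus $\Ent^*[G_n]-\sigma[G_n]=O(1/n)$,
whereas the partition in~\cite{hlk} gives $O(\log\log n/n)$.

The other two assertions are equally short. The same variable $Z$ reduces the
degree limits to dominated convergence and the Poisson limit of the binomial
distribution. The optimality of $W$ follows by integrating Gibbs' inequality.

\subsection{Other remarks}

The tools used here are classical. The Pareto form of the model appears
in~\cite[Section~1.1]{hlk}, although the proofs there are carried out in the
exponential coordinates. In this form the HSCM is a generalized random graph of
Britton, Deijfen and Martin-L\"of~\cite{britton}, who proved a mixed Poisson limit
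for the degrees of such graphs. Certifying an entropy maximizer by Gibbs'
inequality is a textbook method~\cite[Theorem~12.1.1]{cover}. The lower bound
$\Ent^*\ge\sigma$ is used in~\cite{janson,hlk}. It is paired with the sum of the
edge entropies by Coon, Dettmann and Georgiou~\cite{coon}, in their study of
spatial networks. Our contribution is to show, through
inequality~\eqref{eq:key}, that these two bounds meet in the HSCM, and to
assemble the resulting proof. We know of no earlier proof of the theorem other
than that of~\cite{hlk}.

The partition method comes from Janson's treatment of dense
graphs~\cite[Theorem~D.5]{janson}, and it is still used for sparse geometric
graphs~\cite{baker}. The closest entropy asymptotics outside~\cite{hlk} that we
know are those of Delgosha and Anantharam~\cite[Proposition~2]{delgosha}, in
which the shape of the graphon enters only at second order. They assume a
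square-integrable kernel and a diverging average degree. In the HSCM the average
degree is bounded, and the normalized kernel is not square-integrable when
$\alpha\le2$. The leading term $(\nu/2)\,n\log n$ itself is familiar from
Erd\H{o}s-R\'enyi graphs and the configuration model; see~\cite{paton}.

\subsection{Paper organization}

Section~\ref{sec:definitions} fixes the definitions, Section~\ref{sec:results}
states the results, and Section~\ref{sec:proofs} proves them. No result
of~\cite{hlk} is used in the proofs.

\section{Background information and definitions}\label{sec:definitions}

\subsection{Gibbs and graphon entropies}

Logarithms are natural, and $H(q)=-q\log q-(1-q)\log(1-q)$ for $q\in[0,1]$, with
$0\log0=0$. Note that $0\le H\le\log2<1$. The Gibbs entropy of a random graph $G$
on the nodes $1,\dots,n$, and its rescaled version, are
\[
  \Ent[G]=-\sum_{g}\Prob{G=g}\log\Prob{G=g},
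  \qquad
  \Ent^*[G]=\Ent[G]\Big/\binom n2 .
\]
We use two standard facts~\cite[Section~2.6]{cover}. Conditioning does not
increase entropy, and the entropy of a random vector is at most the sum of the
entropies of its components.

A graphon on $A_n$ is a symmetric measurable function $W':A_n^2\to[0,1]$. Its
graphon entropy is
\[
  \sigma[W',\mu_n]=\iint_{A_n^2}H\big(W'(x,y)\big)\,d\mu_n(x)\,d\mu_n(y).
\]
For the HSCM we write $\sigma[G_n]=\sigma[W,\mu_n]$.

\subsection{Maximum-entropy graphs with hypersoft constraints}\label{sec:maxent}

Let $\D$ be a random variable on $\{0,1,2,\dots\}$ with mean $\nu$, and let
$\D_n$ be the degree of a uniformly chosen node of $G_n$. The hypersoft
constraints are
\begin{align}
  \lim_{n\to\infty}\Prob{\D_n=k}&=\Prob{\D=k}\quad\text{for all }k\ge0,
  \tag{C1}\label{C1}\\
  \lim_{n\to\infty}\Exp{\D_n}&=\nu. \tag{C2}\label{C2}
\end{align}
At the level of graphons they are imposed, as in~\cite[Sections~1.4
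and~3.4]{hlk}, by fixing the expected degree at each coordinate:
\begin{equation}\label{eq:constraint}
  \int_{A_n}W'(x,y)\,d\mu_n(y)=w_n(x):=\int_{A_n}W(x,y)\,d\mu_n(y)
  \quad\text{for $\mu_n$-almost every }x.
\end{equation}
Following~\cite[Section~2.3.5]{hlk}, the ensemble defined by $W$ and
$(\mu_n)_{n\ge1}$ is called a \emph{maximum-entropy ensemble} under the hypersoft
constraints if the following three conditions hold.
\begin{enumerate}
  \item[1)] It satisfies \eqref{C1} and \eqref{C2}.
  \item[2)] For every $n$, the graphon $W$ maximizes $\sigma[W',\mu_n]$ over all
  graphons $W'$ that satisfy \eqref{eq:constraint}.
  \item[3)] There is a sequence $a_n$ such that $a_n\sigma[G_n]$ has a finite
  positive limit and $a_n\left|\Ent^*[G_n]-\sigma[G_n]\right|\to0$.
\end{enumerate}

\section{Results}\label{sec:results}

\subsection{Main result}

Let $Y$ be a Pareto random variable with
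\begin{equation}\label{eq:pareto}
  \Prob{Y>y}=(\beta\nu/y)^{\alpha}\quad\text{for }y\ge\beta\nu,
\end{equation}
so that $\Exp{Y}=\nu$. Let $\D$ be mixed Poisson with parameter $Y$:
\begin{equation}\label{eq:degree}
  \Prob{\D=k}=\Exp{\frac{Y^k}{k!}\,e^{-Y}}
  =\alpha(\beta\nu)^\alpha\,\frac{\Gamma(k-\alpha,\beta\nu)}{k!},
\end{equation}
where $\Gamma(\cdot,\cdot)$ is the upper incomplete Gamma function. This
distribution has mean $\nu$, and it decays like a constant times $k^{-\alpha-1}$.

\begin{theorem}[{\cite[Theorem~3.1]{hlk}}]\label{thm:main}
Let $\alpha>1$ and $\nu>0$. Then $\mathrm{HSCM}(\alpha,\nu)$ is a maximum-entropy
ensemble under the constraints \eqref{C1} and \eqref{C2}, with $\D$ given by
\eqref{eq:degree}.
\end{theorem}

The next three statements establish conditions 1), 2) and 3), in this order, for
all $\alpha>1$ and $\nu>0$. Together they prove Theorem~\ref{thm:main}.

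\subsection{The limits of the degree distribution and the average degree}

\begin{theorem}\label{thm:degrees}
The HSCM satisfies \eqref{C1} and \eqref{C2}, with $\D$ given by
\eqref{eq:degree}.
\end{theorem}

\subsection{The HSCM maximizes graphon entropy}

\begin{proposition}\label{prop:graphon}
For every $n$ and every graphon $W'$ satisfying \eqref{eq:constraint}, we have
$\sigma[W',\mu_n]\le\sigma[W,\mu_n]$. Equality holds only if $W'=W$ almost
everywhere.
\end{proposition}

The corresponding statement in~\cite[Proposition~3.4]{hlk} assumes that a
maximizer exists and describes its form, for a general degree function in place
of $w_n$. Theorem~\ref{thm:main} concerns only $w_n$, and for this function we
prove existence and uniqueness directly.

\subsection{Graphon and Gibbs entropy scaling and convergence}

\begin{theorem}\label{thm:entropy}
There is a finite constant $K=K(\alpha,\nu)$ such that for all $n\ge2$,
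\begin{equation}\label{eq:sandwich}
  \nu\log n-K\;\le\;n\,\sigma[G_n]\;\le\;n\,\Ent^*[G_n]\;\le\;\nu\log n+1 .
\end{equation}
Moreover, every random graph $G_n'$ on $n\ge2$ nodes with expected average degree
$d_n$ satisfies
\begin{equation}\label{eq:universal}
  \Ent[G_n']\le\frac n2\,\big(d_n\log n+1\big).
\end{equation}
\end{theorem}

Dividing \eqref{eq:sandwich} by $\log n$ gives
\[
  \frac{n\,\sigma[G_n]}{\log n}=\nu+O\Big(\frac1{\log n}\Big),
  \qquad
  \frac{n}{\log n}\left|\Ent^*[G_n]-\sigma[G_n]\right|\le\frac{K+1}{\log n},
  \qquad
  \frac{2\,\Ent[G_n]}{n\log n}\to\nu .
\]
This is condition 3) with $a_n=n/\log n$. It also contains Theorems~3.5 and~3.6
of~\cite{hlk}, including the error term.

By \eqref{eq:universal}, every sequence of random graphs satisfying \eqref{C2},
graphon-based or not, has $\limsup_n\Ent[G_n']/\Ent[G_n]\le1$. So the HSCM also
maximizes the Gibbs entropy itself to leading order. At this order the entropy
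does not detect the shape of the degree distribution. It is condition~2) that
singles out the Fermi-Dirac graphon.

\section{Proofs}\label{sec:proofs}

\subsection{Pareto coordinates and Gibbs' inequality}

Let $Y,Y'$ be independent with law \eqref{eq:pareto}, and set
\[
  X=\tfrac12\log(\nu n)-\log Y,\qquad
  X'=\tfrac12\log(\nu n)-\log Y',\qquad
  Z=YY'/\nu .
\]
For $x\le R_n$ we have
$\Prob{X\le x}=(\beta\nu e^x/\sqrt{\nu n})^\alpha=e^{\alpha(x-R_n)}$, so $X$ and
$X'$ are independent with law $\mu_n$. Since $e^{X+X'}=n/Z$,
\begin{equation}\label{eq:pn}
  p_n:=W(X,X')=\frac{Z}{n+Z}\le\frac Zn .
\end{equation}
The variable $Z$ does not depend on $n$. It satisfies $\Exp{Z\mid Y}=Y$ and
$\Exp{Z}=\nu$. Its moments of order $s\in(1,\alpha)$ are finite, so $Z\log Z$ is
integrable.

We also need Gibbs' inequality for a single edge: for $t\in\R$ and $q\in[0,1]$,
\begin{equation}\label{eq:gibbs}
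  H(q)-tq\le\log(1+e^{-t}),
  \quad\text{with equality if and only if }q=\frac1{e^t+1}.
\end{equation}
Indeed, the left side is strictly concave in $q$. Its derivative
$\log\frac{1-q}{q}-t$ vanishes at $q=1/(e^t+1)$, where its value is
$-\log(1-q)=\log(1+e^{-t})$.

\subsection{Proof of Theorem~\ref{thm:degrees}}\label{sec:proof-degrees}

By symmetry we may take $\D_n$ to be the degree of node $1$, and $X$ to be its
coordinate. Given $Y$, the $n-1$ possible edges at this node are independent,
each with probability $q_n=\Exp{p_n\mid Y}$. So $\D_n$ is conditionally binomial
with parameters $n-1$ and $q_n$.

By \eqref{eq:pn}, $(n-1)p_n$ is at most $Z$ and tends to $Z$. Dominated
convergence gives
\[
  \Exp{\D_n}=\Exp{(n-1)p_n}\to\nu,
  \qquad
  (n-1)q_n\to\Exp{Z\mid Y}=Y\quad\text{almost surely}.
\]
The first limit is \eqref{C2}. By the second limit and the Poisson limit of the
binomial distribution, $\Prob{\D_n=k\mid Y}\to Y^ke^{-Y}/k!$ almost surely.
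Taking expectations, bounded convergence gives \eqref{C1}. \qed

\subsection{Proof of Proposition~\ref{prop:graphon}}\label{sec:proof-graphon}

Inequality \eqref{eq:gibbs} with $t=x+y$ says that
\[
  H\big(W'(x,y)\big)-(x+y)W'(x,y)\;\le\;H\big(W(x,y)\big)-(x+y)W(x,y),
\]
with equality only where $W'(x,y)=W(x,y)$. Integrate against $\mu_n\otimes\mu_n$.
All terms are integrable, because $\int|x|\,d\mu_n(x)<\infty$. By symmetry and
\eqref{eq:constraint}, the terms $(x+y)W'$ and $(x+y)W$ have the same integral,
namely $2\int x\,w_n(x)\,d\mu_n(x)$. Hence $\sigma[W',\mu_n]\le\sigma[W,\mu_n]$,
and equality forces $W'=W$ almost everywhere. \qed

\subsection{Proof of Theorem~\ref{thm:entropy}}\label{sec:proof-entropy}

\paragraph{Upper bound.}
Let $G_n'$ be any random graph on $n$ nodes, and let $q_{ij}$ be the probability
that it contains the edge $ij$. Subadditivity of entropy and \eqref{eq:gibbs}
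with $t=\log n$ give
\[
  \Ent[G_n']\le\sum_{i<j}H(q_{ij})\le\sum_{i<j}\Big(q_{ij}\log n+\frac1n\Big).
\]
Since $\sum_{i<j}q_{ij}=nd_n/2$, this proves \eqref{eq:universal}. In the HSCM,
$q_{ij}=\Exp{p_n}\le\nu/n$ by \eqref{eq:pn}, so the same bound gives
$n\,\Ent^*[G_n]\le\nu\log n+1$.

\paragraph{Middle inequality.}
The edges of $G_n$ are independent given the coordinates. Therefore
\[
  \Ent[G_n]\ge\Ent[G_n\mid X_1,\dots,X_n]
  =\binom n2\Exp{H(p_n)}=\binom n2\sigma[G_n].
\]

\paragraph{Lower bound.}
Use in turn $H\le1$, then $H(p)\ge p\log(1/p)$ with $(n+Z)p_n=Z$, and then
$p_n\le Z/n$:
\begin{equation}\label{eq:key}
  nH(p_n)+Z\;\ge\;(n+Z)H(p_n)\;\ge\;Z\log\frac1{p_n}\;\ge\;Z\log n-Z\log Z .
\end{equation}
Taking expectations gives $n\,\sigma[G_n]\ge\nu\log n-K$, where
$K=\nu+\Exp{Z\log Z}$ is finite. \qed

\medskip
This completes the proof of Theorem~\ref{thm:main}.

\paragraph{Remark (other degree distributions).}
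Let $Y$ be any positive random variable with mean $\nu<\infty$ and
$\Exp{|\log Y|}<\infty$, and let $\mu_n$ be the law of
$\frac12\log(\nu n)-\log Y$. Sections~\ref{sec:proof-degrees}
and~\ref{sec:proof-graphon} and the first two steps of
Section~\ref{sec:proof-entropy} apply unchanged. Now $K$ may be infinite.
However, $0\le np_n\log(1/p_n)/\log n\to Z$, so Fatou's lemma gives
$\liminf_n n\,\sigma[G_n]/\log n\ge\nu$. Conditions 1)--3) therefore hold for the
mixed Poisson distribution with any such parameter $Y$.

\end{document}
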